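# Few Rounds of Feedback Suffice for Influence Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Influence maximization* asks for $k$ seeds that reach as many vertices as possible in a network whose arcs are present independently. A fully adaptive policy observes the cascade of each seed before picking the next one, so it uses $k$ rounds. We determine what can be achieved with far fewer rounds. First, on every directed graph, $r$ rounds obtain a $1-1/e-\mathcal O(r^{-1/2})$ fraction of the fully adaptive optimum, and the usual greedy policy with $r$ equal batches obtains $1-1/e-\mathcal O(r^{-1/3})$. A number of rounds depending only on $\varepsilon$ therefore comes within $\varepsilon$ of the best polynomial-time ratio, where the previous bound was $\mathcal O(\log n\log k)$ rounds. Second, with $o(k)$ rounds no constant fraction above $1-1/e$ can be guaranteed, even with unlimited computation. Hence the $r$-round adaptivity gap tends to exactly $e/(e-1)$ when $1\ll r\ll k$. The upper bounds rest on an entropy inequality for directed percolation. Finally, for a single round, we bound the gap by $3+2\sqrt2$, and we show that it equals $1+\varphi$, with $\varphi$ the golden ratio, on graphs with at most one directed path from any vertex to any other.

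## 1 Introduction

In the *independent cascade model* of Kempe, Kleinberg and Tardos [KKT03], each arc of a network is live independently, and a seed activates everything it can reach along live arcs. *Influence maximization* asks for $k$ seeds that activate as many vertices as possible in expectation. With *full-adoption feedback*, a policy sees the cascade of each seed before choosing the next. Golovin and Krause [GK11] proved that adaptive greedy obtains a $1-1/e$ fraction of the best such policy. No polynomial-time policy has a better constant ratio unless $\mathrm P=\mathrm{NP}$, since the problem contains maximum coverage [Fei98].

This guarantee requires waiting for $k$ cascades, one after another, which is impractical when $k$ is large. The opposite extreme is to choose all seeds at once, and the loss from doing so is the *adaptivity gap*. De Azevedo and Hennebelle [AH26] recently showed that this gap is $\mathcal O(\log n/\log\log n)$ on $n$ vertices and can approach $1+\varphi\approx2.618$. Thus, in contrast with submodular maximization over independent items [AN16], some feedback is needed to reach the ratio $1-1/e$.

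We ask how many rounds of feedback are needed. For general adaptive submodular objectives, Esfandiari, Karbasi and Mirrokni [EKM21] reach $1-1/e-\varepsilon$ in $\mathcal O(\log n\log k)$ rounds, and they show that a bounded number of rounds gives no constant ratio at all. We prove that cascades escape this obstruction: the number of rounds need not depend on the network or on the budget. We also prove that $1-1/e$ is the exact limit of what few rounds can guarantee.

### 1.1 Problem Definition

An instance is a set $V$ of $n$ vertices and a vector $\mathbf p\in[0,1]^{V^2}$. Each arc $a$ is *live* independently with probability $p_a$, and $A$ is the set of live arcs. The *cascade* $C(S)$ is the set of vertices reachable from $S$ in $A$, and $\sigma(S)=|C(S)|$. For a vector $\mathbf y$ and a set $X$, we write $y(X)=\sum_{v\in X}y_v$.

An *adaptive policy* $\pi$ with budget $k$ chooses at most $k$ seeds in sequence. Each choice may depend on the cascades of earlier seeds and on independent randomness. We write $S(\pi)$ for its seed set, $C(\pi)$ for the set it activates, and $x_v=\Pr(v\in S(\pi))$ for its *seed probabilities*.

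An *$r$-round policy* chooses its seeds in $r$ batches and observes cascades only between batches. Let $\mathrm{Batch}_{k,r}$ be the largest expected influence of an $r$-round policy with budget $k$. The two extremes are

$$\mathrm{Static}_k=\mathrm{Batch}_{k,1},\qquad \mathrm{Adaptive}_k=\mathrm{Batch}_{k,k}.$$

The *$r$-round adaptivity gap* is the supremum of $\mathrm{Adaptive}_k/\mathrm{Batch}_{k,r}$ over all instances. For $U\subseteq V$, the notation $\mathrm{Adaptive}_k(U)$ refers to the instance induced on $U$.

A *greedy set* of size $b$ is built by adding, $b$ times, a vertex of largest marginal expected influence, without feedback. The *batched greedy policy* splits $k$ into $r$ parts $b_1,\dots,b_r$ that differ by at most one. In round $i$, it seeds a greedy set of size $b_i$ for the instance induced on the inactive vertices. Its expected influence is $\mathrm{Greedy}_{k,r}$.

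We use two standard properties of the model; see [GK11, AH26]. Consider any adaptive seeding procedure that stops almost surely. Let $D$ be the set it activates and let $U=V\setminus D$. No arc from $D$ to $U$ is live, and the run depends only on the procedure's randomness and on arcs with tail in $D$. So, given the run and all arcs with an endpoint in $D$, the arcs inside $U$ keep their original law.

**(P1)** Under this conditioning, any policy $\pi$ run on the same realization induces a policy on $U$ that seeds $S(\pi)\cap U$ and activates $C(\pi)\cap U$. Indeed, the feedback of $\pi$ is determined by the cascades inside $U$ and the conditioned arcs. In particular,
$$\mathrm{Adaptive}_k\le \mathbb E\big[|D|+\mathrm{Adaptive}_k(U)\big].$$

**(P2)** The probability that $v$ is the first seed of $\pi$ to reach $u$ is at most $x_v\Pr(u\in C(v))$. Indeed, if $u$ is inactive when $v$ is first seeded, then a live path from $v$ to $u$ must stay among the inactive vertices.

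### 1.2 Our Results

Our main result bounds the loss from using $r$ rounds by a function of $r$ alone.

**Theorem 1 (Few rounds).** *For every instance and all $1\le r\le k$,*

$$\mathrm{Adaptive}_k\le\frac e{e-1}\Big(1+\frac2{\sqrt r}\Big)^2\,\mathrm{Batch}_{k,r}
\qquad\text{and}\qquad
\mathrm{Adaptive}_k\le\frac e{e-1}\Big(1+\sqrt[3]{4/r}\Big)^3\,\mathrm{Greedy}_{k,r}.$$

Batched greedy thus achieves $1-1/e-\varepsilon$ of the *fully adaptive* optimum in $\mathcal O(\varepsilon^{-3})$ rounds, and it can be implemented in polynomial time. (If $k$ is below this number of rounds, ordinary adaptive greedy applies.) The constant $e/(e-1)$ cannot be improved with sublinearly many rounds.

**Theorem 2 (Lower bound).** *For all $1\le r\le k$,*

$$\sup_{V,\mathbf p}\frac{\mathrm{Adaptive}_k}{\mathrm{Batch}_{k,r}}\ \ge\ \frac e{e-1}\Big(1-\sqrt{r/k}\Big)^2.$$

Together, these theorems show that the $r$-round adaptivity gap converges to $e/(e-1)$ whenever $r\to\infty$ and $r/k\to0$. Theorem 1 is proved in Sections 2–4 and Theorem 2 in Section 5.

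The reason behind Theorem 1 is that a small static batch earns, per seed, almost as much as the best adaptive policy.

**Theorem 3 (One batch).** *For every instance, all $b,k\ge1$, and every greedy set $S$ of size $b$,*

$$\mathrm{Adaptive}_k\le\Big(\sqrt2+\sqrt{k/b}\Big)^2\,\mathrm{Static}_b
\qquad\text{and}\qquad
\mathrm{Adaptive}_k\le\Big(\sqrt[3]2+\sqrt[3]{k/b}\Big)^3\,\mathbb E[\sigma(S)].$$

Both factors are $(1+o(1))k/b$ as $b/k\to0$, and this leading constant is what Theorem 1 needs. The case $b=k$ bounds the one-round gap by $3+2\sqrt2<5.83$, which answers the boundedness question in [AH26].

We do not determine the exact one-round gap for general graphs. We do determine it for a class that contains the lower-bound instances of [AH26]. An instance is *singly connected* if its arcs of positive probability contain at most one directed simple path from any vertex to any other.

**Theorem 4 (Singly connected graphs).** *Every singly connected instance satisfies $\mathrm{Adaptive}_k\le(1+\varphi)\,\mathrm{Static}_k$, and this constant is best possible.*

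The proof is in Section 6. Table 1 collects the results.

| Quantity | Previous Bounds | This Work |
|---|---|---|
| Rounds for ratio $1-1/e-\varepsilon$ in polynomial time | $\mathcal O(\log n\log k)$ for fixed $\varepsilon$ [EKM21] | $\mathcal O(\varepsilon^{-3})$ |
| Gap with $1\ll r\ll k$ rounds | $\mathcal O(\log n/\log\log n)$ [AH26] | $e/(e-1)\pm o(1)$ |
| One-round gap, directed graphs | $\mathcal O(\log n/\log\log n)$ [AH26] | at most $3+2\sqrt2$ |
| One-round gap, singly connected graphs | at least $1+\varphi$ [AH26] | exactly $1+\varphi$ |

*Table 1: Bounds under full-adoption feedback.*

### 1.3 Related Work

**Batched Policies.** Batched greedy was analyzed by Chen and Krause [CK13] and, for influence maximization, in [VL16, HTH+20]. Those guarantees compare it with the best policy that uses the *same batches*. For large batches, the ratio in [HTH+20] is about $1-e^{-(1-1/e)}\approx0.47$. The closest result with a fully adaptive benchmark is [EKM21], whose policy chooses its batch sizes adaptively. Limited adaptivity for stochastic covering problems is studied in [AAK19, GGN21].

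**Adaptivity Gaps.** For independent items, the one-round gap is $e/(e-1)$ [AN16]. For cascades, Chen and Peng [CP19] gave constant bounds on arborescences and bipartite graphs, and D'Angelo, Poddar and Vinci [DPV23] proved $\lceil n^{1/3}\rceil$ in general. We take two ideas from [AH26]. The first is to compare a policy with a fixed set, one target at a time. The second is *depletion*: seed static solutions repeatedly until no influential vertex is left. Their analysis counts the depletion steps by a union bound over vertices. We instead charge the steps to a potential.

**Percolation Inequalities.** The undirected bound in [AH26] uses the Kozma–Nitzan inequality [KN24] and Gladkov's three-point inequality [Gla24]. We need neither. Our correlation input is the inequality of van den Berg and Kahn [BK01], whose directed version appears in [BHK06]. We combine it with an exploration martingale, a technique familiar from [AKN87, OSSS05, Gla24]. The concave relaxation $1-e^{-y}$ used below is the Poisson rounding of [DRY11].

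## 2 An Upper Bound of $e/(e-1)+o(1)$ for Few Rounds

This section derives Theorems 1 and 3 from an inequality for a single target. Fix $u\in V$, and let $R=\{v:u\in C(v)\}$ be the random set of vertices that reach it. Define

$$h(z)=1-z+z\ln z\qquad(0\le z\le1),$$

with $h(0)=1$. Note that $h(1)=h'(1)=0$ and $h''(z)=1/z$.

**Lemma 5.** *Let $\pi$ be an adaptive policy with seed probabilities $\mathbf x$. For every function $Z$ of $A$ with values in $[0,1]$ and every $t\in(0,1)$,*

$$\Pr(u\in C(\pi))\le\frac2{(1-t)^2}\,\mathbb E[h(Z)]+\frac1{t^2}\,\mathbb E[Z\,x(R)].$$

*Proof of Theorem 3.* Let $\pi$ be an optimal policy with budget $k$, so that $x(V)\le k$. Put $\delta=b/k$.

For the first bound, take $Z=e^{-\delta x(R)}$ and $t=1/(1+\sqrt{2\delta})$. Then

$$h(Z)+\delta Z\,x(R)=1-Z,\qquad \frac2{(1-t)^2}=\frac1{\delta t^2}=\Big(\sqrt2+\sqrt{k/b}\Big)^2 .$$

Lemma 5 therefore gives

$$\Pr(u\in C(\pi))\le\Big(\sqrt2+\sqrt{k/b}\Big)^2\,\mathbb E\big[1-e^{-\delta x(R)}\big].$$

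Now make $b$ independent draws. Each returns $v$ with probability $x_v/k$, and returns nothing with the remaining probability. The resulting set $T$ has at most $b$ elements, its law does not depend on $u$, and

$$\Pr(u\in C(T))=\mathbb E\big[1-(1-x(R)/k)^b\big]\ge\mathbb E\big[1-e^{-\delta x(R)}\big].\tag{1}$$

Summing over $u$ proves the first bound.

For the second bound, let $Z$ be the indicator of $S\cap R=\emptyset$. Then $h(Z)$ is the indicator of $u\in C(S)$. Summing Lemma 5 over $u$ gives

$$\mathrm{Adaptive}_k\le\frac{2\,\mathbb E[\sigma(S)]}{(1-t)^2}+\frac k{t^2}\max_v\mathbb E[\sigma(S\cup\{v\})-\sigma(S)].\tag{2}$$

By submodularity, the maximum is at most each of the $b$ greedy increments, and hence at most $\mathbb E[\sigma(S)]/b$. The choice $t=1/(1+\sqrt[3]{2\delta})$ gives the claim. ∎

*Proof of Theorem 1.* Use the batch sizes $b_1,\dots,b_r$ of batched greedy, and set $\delta_i=b_i/k\le2/r$. In round $i$, seed either an optimal set or a greedy set of size $b_i$ for the current inactive set $U_i$. By Theorem 3, the conditional expected gain is at least $\theta\delta_i\,\mathrm{Adaptive}_k(U_i)$, where

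$$\theta=\big(1+2/\sqrt r\big)^{-2}\ \text{ for optimal sets},\qquad\theta=\big(1+\sqrt[3]{4/r}\big)^{-3}\ \text{ for greedy sets}.$$

Let $\Delta_i$ be $\mathrm{Adaptive}_k$ minus the expected number of active vertices after round $i$. Property (P1) gives $\mathbb E[\mathrm{Adaptive}_k(U_i)]\ge\Delta_{i-1}$, so $\Delta_i\le(1-\theta\delta_i)\Delta_{i-1}$. Since $\sum_i\delta_i=1$, we obtain $\Delta_r\le e^{-\theta}\mathrm{Adaptive}_k$. Finally, $1-e^{-\theta}\ge\theta(1-1/e)$ by concavity. ∎

**Running Time.** With $\mathrm{poly}(n,1/\varepsilon)$ simulations per step, greedy can choose vertices whose increments are, in expectation, within an additive $\varepsilon$ of the largest. This adds at most $\varepsilon k/t^2\le6\varepsilon k$ to the bound obtained from (2). The recursion above then holds with $\mathrm{Adaptive}_k-6\varepsilon k$ in place of $\mathrm{Adaptive}_k$. We may assume $k\le n$, so $\mathrm{Adaptive}_k\ge k$, and the guarantee is multiplied by at least $1-6\varepsilon$.

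## 3 Depletion at Bounded Cost

This section proves Lemma 5, assuming a percolation inequality that is proved in Section 4. The target $u$ stays fixed. For $U\subseteq V$, let $R_U$ be the set of vertices that reach $u$ along live paths inside $U$, with $R_U=\emptyset$ if $u\notin U$.

Fix *prices* $\boldsymbol\lambda\in(0,\infty)^V$. A set $U$ is *depleted* if $\Pr(v\in R_U)\le\lambda_v$ for every $v\in U$. For $c>0$, define the *static profit*

$$\Psi(U,c)=\max_{\mathbf y\in[0,\infty)^U}\Big\{\mathbb E\big[1-e^{-y(R_U)}\big]-c\,\boldsymbol\lambda\cdot\mathbf y\Big\}.$$

The expectation is the probability of activating $u$ when each $v$ is seeded independently with probability $1-e^{-y_v}$. The maximum exists because the prices are positive.

For $Y\ge0$ and $z\in[0,1]$, maximizing over $Y$ shows that $1-e^{-Y}-zY\le h(z)$. Consequently, for every random variable $Z\in[0,1]$,

$$\mathbb E\big[Z\,\mathbf 1\{v\in R_U\}\big]\le c\lambda_v\ \text{ for all }v\in U\quad\Longrightarrow\quad\Psi(U,c)\le\mathbb E[h(Z)].\tag{3}$$

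**Lemma 6 (Depletion).** *For every $t\in(0,1)$, there is an adaptive seeding procedure that stops almost surely, leaves a depleted inactive set, and activates $u$ with probability at most $2\Psi(V,t^2)/(1-t)^2$.*

This procedure is used only in the analysis. It may depend on $u$ and may take many rounds.

*Proof of Lemma 5.* Fix $\varepsilon>0$ and set $\lambda_v=(\mathbb E[Z\,\mathbf 1\{v\in R\}]+\varepsilon)/t^2$. By (3), $\Psi(V,t^2)\le\mathbb E[h(Z)]$.

Run the procedure of Lemma 6, and let $U$ be its final inactive set. Condition as in (P1), and apply (P2) to the policy that $\pi$ induces on $U$. Since $U$ is depleted, this policy activates $u$ with probability at most the conditional expectation of $\lambda(S(\pi))$. Averaging gives

$$\Pr(u\in C(\pi))\le\Pr(u\notin U)+\sum_vx_v\lambda_v\le\frac{2\,\mathbb E[h(Z)]}{(1-t)^2}+\frac{\mathbb E[Z\,x(R)]+\varepsilon n}{t^2}.$$

Letting $\varepsilon\to0$ finishes the proof. ∎

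To prove Lemma 6, we must show that seeding an optimal static solution lowers the static profit, even though the next solution is chosen after seeing the cascade. The following inequality does this.

**Lemma 7 (Entropy inequality).** *Let $\mathbf y\in[0,\infty)^V$ and $Z=e^{-y(R)}$. For each fixed $U\subseteq V$, define the number*

$$\mathcal H(U)=\mathbb E\Big[h\big(\mathbb E[Z\mid R_U]\big)\Big]\ \text{ if }u\in U,\qquad \mathcal H(U)=0\ \text{ otherwise}.$$

*Let $S$ contain each $v$ with probability $1-e^{-y_v}$, independently of the other vertices and of $A$. Then*

$$\mathbb E\big[\mathcal H(V\setminus C(S))\big]\le\tfrac12\,\mathbb E\big[(1-Z)^2\big].$$

*Proof of Lemma 6.* Consider the potential

$$\Phi(U)=\inf_{t\le s<1}\frac{2\,\Psi(U,s^2)}{(1-s)^2}\ \ge 0 .$$

Let $U$ be a set that is not depleted. We construct a random seed set $S\subseteq U$ that is nonempty with positive probability and whose cascade leaves an inactive set $U'$ with

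$$\Pr(u\notin U')+\mathbb E[\Phi(U')]\le\Phi(U).\tag{4}$$

This suffices. Start from $V$ and repeat the step until the inactive set is depleted, which includes the case that $u$ is active. There are finitely many sets $U$, so the procedure stops almost surely. Summing (4) over its steps bounds the probability of activating $u$ by $\Phi(V)\le2\Psi(V,t^2)/(1-t)^2$.

**Choosing the Seeds.** Since $U$ is not depleted, a small intensity on a single vertex shows that $\Psi(U,1)>0$. The function $\Psi(U,\cdot)$ is nonincreasing and convex on $(0,\infty)$, and hence continuous. The ratio defining $\Phi(U)$ therefore tends to infinity as $s\to1$, and its infimum is attained at some $s\in[t,1)$. Write $\psi=\Psi(U,s^2)>0$.

For $s'\in(s,1)$, let $\mathbf y'$ attain $\Psi(U,s'^2)$. Then

$$\psi-(s'^2-s^2)\,\boldsymbol\lambda\cdot\mathbf y'\ \ge\ \Psi(U,s'^2)\ \ge\ \psi\,\frac{(1-s')^2}{(1-s)^2}.$$

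The first inequality tests $\mathbf y'$ in the definition of $\psi$, and the second uses the choice of $s$. Rearranging gives

$$(s+s')\,\boldsymbol\lambda\cdot\mathbf y'\le\psi\,\frac{2-s-s'}{(1-s)^2},\qquad\text{so}\qquad s\,\boldsymbol\lambda\cdot\mathbf y'\le\frac{\psi}{1-s}.$$

Let $\mathbf y$ be a limit point of $\mathbf y'$ as $s'\downarrow s$. By continuity, $\mathbf y$ attains $\psi$ and satisfies the same bound. It is nonzero because $\psi>0$.

Let $S$ contain each $v\in U$ independently with probability $1-e^{-y_v}$, and put $Z=e^{-y(R_U)}$. The probability $f=\mathbb E[1-Z]$ that $S$ activates $u$ satisfies

$$f=\psi+s^2\,\boldsymbol\lambda\cdot\mathbf y\le\frac\psi{1-s}.\tag{5}$$

**The Profit After Seeding.** The optimality conditions for $\mathbf y$ state that $\mathbb E[Z\,\mathbf 1\{v\in R_U\}]\le s^2\lambda_v$, with equality when $y_v>0$. In particular,

$$\psi=\mathbb E[1-Z-Z\,y(R_U)]=\mathbb E[h(Z)].$$

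For a fixed $W\subseteq U$ and $v\in W$, we also have

$$\mathbb E\Big[\mathbb E[Z\mid R_W]\,\mathbf 1\{v\in R_W\}\Big]=\mathbb E\big[Z\,\mathbf 1\{v\in R_W\}\big]\le s^2\lambda_v .$$

By (3), $\Psi(W,s^2)\le\mathcal H(W)$, where $\mathcal H$ is defined in the instance induced on $U$. When $u\notin W$, both sides are zero. Lemma 7 now gives

$$\mathbb E[\Psi(U',s^2)]\le\tfrac12\,\mathbb E[(1-Z)^2].\tag{6}$$

**The Drop in Potential.** For all $z\in[0,1]$,

$$h(z)-\tfrac12(1-z)^2\ \ge\ (1-s)\,h(z)-\tfrac12(1-s)^2(1-z).\tag{7}$$

Indeed, the left side minus the right side is $\frac12(1-z)(z+s^2)+sz\ln z$. This is nonnegative because $z+s^2\ge2s\sqrt z$ and $1-z\ge-\sqrt z\ln z$. The last inequality is $\sinh w\ge w$ with $z=e^{-2w}$.

Applying (6), (7) and (5) in turn,

$$\psi-\mathbb E[\Psi(U',s^2)]\ \ge\ (1-s)\psi-\tfrac12(1-s)^2f\ \ge\ \tfrac12(1-s)^2f .$$

Multiply by $2/(1-s)^2$ and use $\Phi(U')\le2\Psi(U',s^2)/(1-s)^2$ to obtain (4). ∎

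## 4 An Entropy Inequality for Directed Percolation

This section proves Lemma 7. We compare two backward explorations from $u$. One learns that the arcs leaving a failed cascade are dead, while the other leaves those arcs unrevealed. Each step of the second exploration turns out to add less entropy than the same step of the first.

We use the following case of the van den Berg–Kahn inequality [BK01, BHK06], and recall its short proof.

**Lemma 8.** *In any instance, let $S$ be as in Lemma 7 and set $\nu(X)=\Pr(C(S)\cap X=\emptyset)$. Then, for all $X,Y\subseteq V$,*

$$\nu(X)\,\nu(Y)\le\nu(X\cup Y)\,\nu(X\cap Y).$$

*Proof.* We use induction on $|V|$. If $K=X\cap Y$ is empty, the claim is Harris's inequality [Har60] for two decreasing events.

Otherwise, let $N$ be the set of vertices outside $K$ with a live arc into $K$. Its law is a product measure. Let $\nu'$ be the analog of $\nu$ on $V\setminus K$. For every $L\supseteq K$,

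$$\nu(L)=e^{-y(K)}\,\mathbb E\big[\nu'((L\setminus K)\cup N)\big].$$

By induction, and because $\nu'$ is decreasing, all $N_1,N_2\subseteq V\setminus K$ satisfy

$$\nu'\big((X\setminus K)\cup N_1\big)\,\nu'\big((Y\setminus K)\cup N_2\big)\le\nu'\big(((X\cup Y)\setminus K)\cup N_1\cup N_2\big)\,\nu'(N_1\cap N_2).$$

The four functions theorem [AD78] says that a pointwise inequality of this form passes to expectations under a product measure. This proves the claim. ∎

*Proof of Lemma 7.* Observe that $Z=\Pr(u\notin C(S)\mid A)>0$.

**Two Explorations.** Fix an order on the arcs and start with $Q=\{u\}$. While some unqueried arc has its head in $Q$ and its tail outside $Q$, query the first such arc, and add its tail to $Q$ if it is live. This *true exploration* ends with $Q=R$.

The exploration is a decision tree. An internal node $\tau$ records the answers so far. It determines the current set $Q_\tau$ and the next arc $a_\tau$, whose tail we call $w_\tau$. Let $P(\tau)$ be the probability that the true exploration visits $\tau$.

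For a fixed $U\ni u$, the *$U$-exploration* follows the same tree, but it answers "dead" for every arc with tail outside $U$, without looking at that arc. It ends with $Q=R_U$. Let $P_U(\tau)$ be the probability that it visits $\tau$.

Let $z_\tau^+$ and $z^-_\tau$ be the expectations of $Z$ when the arcs answered in $\tau$ are fixed to their recorded states and $a_\tau$ is fixed to be live or dead, respectively. When $Q_\tau\cup\{w_\tau\}\subseteq U$, define $z^\pm_{\tau,U}$ in the same way, except that arcs with tail outside $U$ stay random. With $p=p_{a_\tau}$, put

$$J_\tau=p\,h(z_\tau^+)+(1-p)\,h(z_\tau^-)-h\big(p z_\tau^++(1-p)z_\tau^-\big),$$

and define $J_{\tau,U}$ likewise from $z^\pm_{\tau,U}$.

The conditional expectation of $Z$ is a martingale along the $U$-exploration, and $J_{\tau,U}$ is the expected increase of $h$ of this martingale at $\tau$. The full $U$-exploration determines $R_U$. By Jensen's inequality and telescoping,

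$$\mathcal H(U)\le h(\mathbb EZ)+\sum_{\tau:\ Q_\tau\cup\{w_\tau\}\subseteq U}P_U(\tau)\,J_{\tau,U}.\tag{8}$$

**Comparing the Increments.** We claim that $J_{\tau,U}\le J_\tau$. Write $Q=Q_\tau$ and $w=w_\tau$. Let $\nu$ be the function of Lemma 8 for the instance in which $a_\tau$ and all arcs answered in $\tau$ are deleted.

All these arcs have their heads in $Q$, and the recorded live arcs connect every vertex of $Q$ to $u$. Hence

$$z_\tau^-=\nu(Q),\qquad z_\tau^+=\nu(Q\cup\{w\}).$$

Among the arcs answered in $\tau$ with tail outside $U$, consider those that are actually live, and let $T$ be the set of their tails. This set is independent of $S$ and of the undeleted arcs. Therefore

$$z_{\tau,U}^-=\mathbb E[\nu(Q\cup T)],\qquad z_{\tau,U}^+=\mathbb E[\nu(Q\cup T\cup\{w\})].$$

Since $w\notin T$, Lemma 8 gives $\nu(Q\cup T\cup\{w\})\,\nu(Q)\ge\nu(Q\cup T)\,\nu(Q\cup\{w\})$. Averaging over $T$, and using that $\nu$ is decreasing, we get

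$$z_{\tau,U}^-\le z_\tau^-,\qquad\frac{z_\tau^+}{z_\tau^-}\le\frac{z_{\tau,U}^+}{z_{\tau,U}^-}\le1.\tag{9}$$

Each increment can be written as $J=z^-\,j(z^+/z^-)$, where

$$j(\rho)=p\rho\ln\rho-(1-p+p\rho)\ln(1-p+p\rho).$$

On $(0,1]$, we have $j'(\rho)=p\ln\frac\rho{1-p+p\rho}\le0$ and $j(1)=0$. So $j$ is nonnegative and nonincreasing, and (9) proves the claim.

**Averaging Over the Cascade.** Fix $U\ni u$. The event $\{V\setminus C(S)=U\}$ depends only on $S$ and on arcs with tail outside $U$, so it is independent of the $U$-exploration. On this event, all arcs from $V\setminus U$ to $U$ are dead, and the two explorations coincide. Thus, for every internal node $\tau$,

$$\sum_{U\supseteq Q_\tau\cup\{w_\tau\}}\Pr\big(V\setminus C(S)=U\big)\,P_U(\tau)$$

is the probability that the true exploration visits $\tau$ and $C(S)$ misses $Q_\tau\cup\{w_\tau\}$. This probability equals $P(\tau)\,z_\tau^+$. Also $\Pr(u\notin C(S))=\mathbb EZ$. Averaging (8) and using $J_{\tau,U}\le J_\tau$ gives

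$$\mathbb E\big[\mathcal H(V\setminus C(S))\big]\le\mathbb EZ\cdot h(\mathbb EZ)+\sum_\tau P(\tau)\,z_\tau^+J_\tau.\tag{10}$$

**From Entropy to Variance.** Since $h''\le1/z$ on $[z,1]$, Taylor's theorem yields

$$\mathbb EZ\cdot h(\mathbb EZ)\le\tfrac12(1-\mathbb EZ)^2,\qquad z_\tau^+J_\tau\le\tfrac12\,p_{a_\tau}(1-p_{a_\tau})\,(z_\tau^--z_\tau^+)^2 .$$

The last expression is half the conditional variance, at $\tau$, of the martingale of $Z$ along the true exploration. That exploration determines $Z$, so these variances, weighted by $P(\tau)$, sum to $\operatorname{Var}Z$. The right side of (10) is therefore at most

$$\tfrac12(1-\mathbb EZ)^2+\tfrac12\operatorname{Var}Z=\tfrac12\,\mathbb E[(1-Z)^2].\qquad∎$$

## 5 A Lower Bound of $e/(e-1)$ for Sublinearly Many Rounds

This section proves Theorem 2 by a pointer-chasing construction. The outcome of each seed points to a next seed that avoids everything covered so far. An $r$-round policy can follow a chain of only $r$ seeds, and seeds that are not on a common chain overlap like independent random sets.

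*Proof of Theorem 2.* The case $r=k$ is trivial, so let $\eta=\sqrt{r/k}<1$. The construction has integer parameters $m$ and $B>2m$. All $o(1)$ terms refer to letting $B\to\infty$ and then $m\to\infty$, with $k$ and $r$ fixed.

**Instance.** Put $\alpha_i=1-(1-\eta)i/k$ for $0\le i\le k$, and define $q_i$ by $(1-q_i)^m=\alpha_i/\alpha_{i-1}$. Since $\alpha_i\ge\eta$,

$$\frac{\alpha_{i-1}}{\alpha_i}\le1+\frac1{\eta k},\qquad q_i\le\frac1m\ln\frac{\alpha_{i-1}}{\alpha_i}\le\frac1{mk\,\alpha_i}.\tag{11}$$

The vertices are *sources*, *relays* and *targets*. Each source has $B$ private relays, with an arc to each that is live with probability $p=(m+m^{2/3})/B$.

The sources are indexed by a rooted tree with levels $1,\dots,k$. A source at level $i<k$ has one child for each $m$-element set of its relays. This tree is only an indexing, and there are no arcs between sources. A source $z$ at level $i$ has ancestors $z_1,\dots,z_{i-1}$, and the tree path to $z$ is labeled by sets $M_1,\dots,M_{i-1}$ of their relays. Write $M(z)=M_1\cup\dots\cup M_{i-1}$.

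A target is a vector $\xi$ with one bit per relay. Its weight is its probability when the bits are independent and $\Pr(\xi_g=1)=q_i$ for each relay $g$ of a level-$i$ source. A relay $g$ of $z$ has an arc to $\xi$, live with probability one, exactly when $\xi_g=1$ and $\xi$ vanishes on $M(z)$. There are no other arcs.

We measure influence by the total weight of the targets reached from active relays. To obtain an unweighted instance, replace each target of weight $w$ by $\lfloor Nw\rfloor$ copies with the same incoming arcs. For seed sets of size at most $k$, the quantity $\sigma/N$ converges uniformly to our measure as $N\to\infty$.

**Adaptive Policy.** Seed the root. After seeding a source at level $i$, choose a set $M_i$ of $m$ of its activated relays and, if $i<k$, seed the corresponding child. By Chebyshev's inequality, all $k$ sources activate at least $m$ relays with probability $1-o(1)$.

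In that case, every target that does not vanish on $M_1\cup\dots\cup M_k$ is reached, from the first $M_i$ on which it does not vanish. Hence

$$\mathrm{Adaptive}_k\ge1-\alpha_k-o(1)=1-\eta-o(1).$$

**Policies With $r$ Rounds.** Fix such a policy. Let $L$ be the set of relays that have a live arc from a seeded source. When a source is first seeded, its arcs are independent of all choices made up to and including that round. In particular, $\mathbb E|L|\le kpB=(1+o(1))km$.

Call a run *lucky* if there are seeded sources $z$ and $z'$ such that $z'$ is first seeded no later than the round in which $z$ is first seeded, and $M(z')$ contains a relay of $z$ that lies in $L$. When $z$ is first seeded, at most $k$ sources $z'$ have been chosen, and each names at most $m$ relays of $z$. A run is therefore lucky with probability at most $k^2mp=o(1)$.

Consider a run that is not lucky, and a seeded source $z$ at level $i$. If $M_j\cap L\ne\emptyset$, then $z_j$ is seeded, and it is first seeded strictly before every seeded source below it on the path to $z$, including $z$. So at most $r-1$ of the sets $M_1,\dots,M_{i-1}$ meet $L$.

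Fix such a run, and view $\xi$ as a random vector with the law above. For a relay $g\in L$ of $z$, all its targets lie in the event

$$E_g=\{\xi_g=1,\ \ \xi\text{ vanishes on }M(z)\setminus L\}.$$

Drop the conditions on those $M_j$ that meet $L$. By (11), and since $r/(\eta k)=\eta$,

$$\Pr\nolimits_\xi(E_g)\le q_i\,\alpha_{i-1}\Big(1+\frac1{\eta k}\Big)^{r-1}\le\frac1{mk}\Big(1+\frac1{\eta k}\Big)^r\le\frac{e^\eta}{mk}.$$

Given the bits outside $L$, the events $E_g$ for $g\in L$ are independent, and their conditional probabilities are decreasing functions of those bits. By Harris's inequality, the weight outside all the $E_g$ is at least

$$\prod_{g\in L}\big(1-\Pr\nolimits_\xi(E_g)\big)\ge\Big(1-\frac{e^\eta}{mk}\Big)^{|L|}.$$

Relays seeded directly add weight at most $k\cdot e^\eta/(mk)=o(1)$. Averaging over runs and applying Jensen's inequality to $|L|$, we get

$$\mathrm{Batch}_{k,r}\le1-\exp(-e^\eta)+o(1)\le e^\eta\,(1-1/e)+o(1).$$

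The supremum of the ratio is thus at least $\frac e{e-1}(1-\eta)e^{-\eta}\ge\frac e{e-1}(1-\eta)^2$. ∎

## 6 A Tight Bound of $1+\varphi$ for Singly Connected Graphs

This section proves Theorem 4. Fix a target $u$ in a singly connected instance, and consider only the vertices that have a path to $u$. Their paths form a tree directed toward $u$. A vertex $v$ lies in $R$ exactly when its path is live, which has some probability $\rho_v>0$. Write

$$f(\mathbf y)=\mathbb E\big[1-e^{-y(R)}\big],\qquad\zeta_v(\mathbf y)=\mathbb E\big[e^{-y(R)}\mid v\in R\big],$$

so that $\partial f/\partial y_v=\rho_v\,\zeta_v(\mathbf y)$.

**Lemma 9.** *If $\mathbf y\ge0$ has nonempty support $W$, then*

$$f(\mathbf y)\ge\Big(1-\max_{v\in W}\sqrt{\zeta_v(\mathbf y)}\Big)\Pr(W\cap R\ne\emptyset).$$

*Proof.* Mark the vertices of $W$, and seed each marked $v$ independently with probability $1-e^{-y_v}$. For a rooted tree with at least one marked vertex, define:

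- $\alpha$, the probability that some marked vertex reaches the root;
- $\kappa\le\alpha$, the probability that some seed reaches the root;
- $\zeta$, the maximum over marked $v$ of the probability that no seed reaches the root, given that $v$ reaches it.

We must show that $\alpha-\kappa\le\alpha\sqrt\zeta$. After unmarked branches are pruned, the tree can be built from single marked vertices by two operations: adding an arc from the root to a new root, and identifying the roots of two trees. We use induction on this construction.

For a single marked vertex, $\alpha=1$ and $\alpha-\kappa=\zeta\le\sqrt\zeta$. Adding an arc multiplies $\alpha$ and $\kappa$ by its probability and leaves $\zeta$ unchanged.

Now identify the roots of two trees, and put $s_i=\sqrt{1-\kappa_i}$ and $c_i=1-\alpha_i$. By independence, $\zeta=\max(\zeta_1s_2^2,\ \zeta_2s_1^2)$. Since $c_i\le s_i\le1$, we have $s_i^2+c_i\le s_i(1+c_i)$. Therefore

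$$\begin{aligned}
2(\alpha-\kappa)&=2(s_1^2s_2^2-c_1c_2)=(\alpha_1-\kappa_1)(s_2^2+c_2)+(\alpha_2-\kappa_2)(s_1^2+c_1)\\
&\le\alpha_1\sqrt{\zeta_1}\,s_2(1+c_2)+\alpha_2\sqrt{\zeta_2}\,s_1(1+c_1)\\
&\le\sqrt\zeta\,\big[\alpha_1(1+c_2)+\alpha_2(1+c_1)\big]=2\alpha\sqrt\zeta .\qquad∎
\end{aligned}$$

*Proof of Theorem 4.* Let $\pi$ be a policy with budget $k$, and let $\mu_v$ be the probability that $v$ is its first seed to reach $u$. By (P2), $\mu_v\le x_v\rho_v$. These events are disjoint, so also $\mu(W)\le\Pr(W\cap R\ne\emptyset)$ for every $W$.

Set $\gamma=1/\varphi$, so that $1-\gamma=\gamma^2$. Let $\mathbf y$ minimize

$$G(\mathbf y)=f(\mathbf y)-\gamma^2\sum_v\rho_vy_v\qquad\text{subject to }0\le y_v\le\mu_v/\rho_v .$$

We claim that $G(\mathbf y)\ge0$. This is clear if $\mathbf y=0$. Otherwise, let $W$ be the support of $\mathbf y$. Each coordinate in $W$ can be decreased, so minimality gives $\zeta_v(\mathbf y)\le\gamma^2$ for all $v\in W$. By Lemma 9,

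$$f(\mathbf y)\ge(1-\gamma)\Pr(W\cap R\ne\emptyset)\ge\gamma^2\mu(W)\ge\gamma^2\sum_v\rho_vy_v,$$

which proves the claim.

Evaluating $G$ at $y_v=\mu_v/\rho_v\le x_v$ now gives $f(\mathbf x)\ge\gamma^2\Pr(u\in C(\pi))$. Apply (1) with $b=k$ and sum over $u$ to get $\mathrm{Static}_k\ge\gamma^2\,\mathrm{Adaptive}_k$. This is the upper bound, since $\gamma^{-2}=1+\varphi$.

For tightness, the instances of [AH26, Section 5] have ratios approaching $1+\varphi$. They consist of disjoint trees directed toward their roots, together with sources that have at most one arc into each tree, so they are singly connected. Only the roots carry weight, and this weight can be realized by attaching many out-neighbors to each root, which preserves single connectivity. ∎

## 7 Conclusion

A number of rounds depending only on $\varepsilon$ lets batched greedy come within $\varepsilon$ of the ratio $1-1/e$ against the fully adaptive optimum, and no policy with $o(k)$ rounds can guarantee a larger constant. The extra adaptivity gap that cascades have over independent items thus disappears as the number of rounds grows, uniformly over all networks and budgets.

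Three questions remain. First, the one-round gap for general graphs lies between $1+\varphi$ and $3+2\sqrt2$; we conjecture that the lower bound is the truth, as it is for singly connected graphs. Second, we do not know the optimal rate of convergence in $r$, either for the best policy or for batched greedy. Third, our proof treats one target at a time, and it is open whether Theorem 1 extends to every monotone submodular function of the activated set.
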